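\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sD}{\mathscr D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
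\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title{Flatness of centralizers in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner proved a flatness theorem for centralizers of sections of a reductive group scheme over a reduced base of good characteristic. We show that it holds whenever no residue characteristic is a torsion prime, and that it fails at every torsion prime. At those primes, flatness is governed by the smoothness of a centralizer in an unfolding of the group. We then remove the remaining hypotheses. Over a reduced base, an arbitrary section has flat centralizer if and only if the equivariant volume of its conjugacy class is locally constant. The level sets of the volume underlie a flattening stratification which is valid for all base schemes, reduced or not.
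\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $G$ be a reductive group scheme over a scheme $S$, and let $x$ be a section of $G$ or of its Lie algebra $\fg$. We ask when the centralizer $Z_G(x)$ is $S$-flat. For $s \in S$, let $t_s$ and $u_s$ be the semisimple and the unipotent (or nilpotent) parts of the geometric fiber $x_{\ov s}$. Following Cotner \cite{Co1}, we call $x$ \textit{pure} if $\dim Z_G(x_s)$ is locally constant in $s$, and \textit{strongly pure} if in addition every $Z_G(t_s)$ is connected. It has \textit{pure semisimple part} if $\dim Z_G(t_s)$ is locally constant.

By \cite[Thm.\ 1.1]{Co1}, a strongly pure section with pure semisimple part has flat centralizer, provided that $S$ is reduced and its residue characteristics are good and prime to $|\pi_1(\sD(G))|$. Our first theorem gives the exact range of characteristics for this statement. The \textit{torsion primes} of $G$ are the prime divisors of $|\pi_1(\sD(G))|$, together with $2$ if $G$ has a simple factor not of type $A$ or $C$; $3$ if it has one of type $F_4$ or $E_n$; and $5$ if it has one of type $E_8$.

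\begin{theorem}\label{thm:torsion}
\leavevmode
\begin{enumerate}
\item Let $S$ be reduced, and let $x$ be a strongly pure section of $G$ or $\fg$ with pure semisimple part. If no residue characteristic of $S$ is a torsion prime for $G$, or if $S$ is a scheme over a field, then $Z_G(x)$ is flat.
\item Let $p$ be a torsion prime for a split reductive group $G$, and let $A$ be the ring of Witt vectors of $\ov{\mathbf F}_p$. Then $G(A)$ contains a pure fiberwise unipotent section, and $\fg(A)$ contains a pure fiberwise nilpotent section, whose centralizers are not flat.
\end{enumerate}
\end{theorem}

Away from torsion primes, a pure section of $\fg$ is automatically strongly pure \cite[Thm.\ 3.14]{St2}. Part (1) applies, for instance, to $\Sp_{2n}$ over $\bZ$ and to $G_2$ over $\bZ[1/2]$. The other conclusion of \cite[Thm.\ 1.1]{Co1}, smoothness of $Z_G(x)/Z(G)$, does not extend to this range (Remark~\ref{rem:nonsmooth}).

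We can also say which sections fail. Let $H$ be a connected reductive group over an algebraically closed field of characteristic $p$. Its \textit{unfolding} $\wh H \supset H$ is obtained by replacing the simple factors of types $B_n, C_n, F_4$ by $D_{n+1}, A_{2n-1}, E_6$ if $p = 2$, and those of type $G_2$ by $D_4$ if $p = 3$; see Section~\ref{ss:unfold}. In all other cases $\wh H = H$. Put $H_s = Z_G(t_s)^0$, and let $c(x_s)$ be the number of components of $Z_G(t_s)$ which meet $Z_G(x_{\ov s})$.

\begin{theorem}\label{thm:criterion}
Let $S$ be reduced, let $G$ be any reductive $S$-group scheme, and let $x$ be a pure section of $G$ or $\fg$ with pure semisimple part. Then $Z_G(x)$ is flat if and only if, for every specialization $s' \leadsto s$ in $S$,
\begin{enumerate}[label=(\alph*)]
\item $c(x_{s'}) = c(x_s)$, and
\item if $\chara k(s') \neq \chara k(s)$, then $Z_{\wh H_s}(u_s)/Z(\wh H_s)$ is smooth.
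\end{enumerate}
\end{theorem}

For example, let $G$ be simply laced and let $u$ be a pure fiberwise unipotent section over a discrete valuation ring of mixed characteristic. Then $Z_G(u)$ is flat if and only if $Z_G(u)/Z(G)$ is smooth.

The last theorem makes no assumption on the section, the characteristic, or the base. Flatness is \'etale local, so we lose nothing by taking $G$ split, with split maximal torus $T$. To a geometric point $x$ of $G$ or $\fg$ we attach its \textit{volume} $v(x)$. This is the $T$-equivariant integral of $1$ over the closure of the orbit of $x$, multiplied by the product of all the roots (Definition~\ref{def:volume}). It lies in the fraction field of $\Sym(X^*(T)_{\bQ})$, so volumes in different characteristics can be compared.

\begin{theorem}\label{thm:strata}
Let $G$ be a split reductive group over $\bZ$, and let $V$ be $G$ or $\fg$. The function $v$ takes finitely many values on $V$, and its level sets underlie locally closed subschemes $E_\nu \subset V$ with the following properties. For any scheme $S$ and any $x \in V(S)$:
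\begin{enumerate}
\item $Z_G(x)$ is flat if and only if $x$ factors through $\coprod_\nu E_\nu$.
\item If $S$ is reduced, then $Z_G(x)$ is flat if and only if $s \mapsto v(x_s)$ is locally constant.
\item If $S$ is affine and $Z_G(x)$ is flat, then the coordinate ring of $Z_G(x)$ is a projective $\mathcal O(S)$-module.
\end{enumerate}
\end{theorem}

In the characteristics allowed in \cite{Co1}, Corollary~\ref{cor:formula} expresses every volume as an explicit sum over the Weyl group. We do not compute the volumes of all classes in bad characteristic, nor the nilpotent structure of the schemes $E_\nu$. The stratification in \cite[Cor.\ 5.6]{Co1} gives only a sufficient condition for flatness; see Example~\ref{ex:sp4}.

Nilpotent sections in good characteristic were studied before \cite{Co1} by McNinch \cite{Mc}, Booher \cite{Boo}, and Hardesty \cite{Ha}. In bad characteristic the closest results concern \textit{regular} sections. Flatness is due to Bouthier and \v{C}esnavi\v{c}ius for $\fg$ away from torsion primes \cite[Thm.\ 4.2.8]{BC}, and to Cotner for strongly regular sections of $G$ when $|\pi_1(\sD(G))|$ is invertible \cite[Thm.\ 1.2]{Co2}. The sharpness of such hypotheses for regular sections is studied in \cite{Co3}. In particular, our examples for $p \mid |\pi_1(\sD(G))|$ are the regular ones considered there. For simply connected $G$, no regular section of $G$ can serve in Theorem~\ref{thm:torsion}(2). Over the complex numbers, Fr\"uh \cite{Fr} describes the failure of flatness along a nonsingular sheet of $\fg$, and related partitions of $\fg$ and $G$ into birational sheets were introduced by Losev \cite{Lo} and Ambrosio \cite{Am}.

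\subsection{Outline of the proof}

Let $x$ be a pure section over a discrete valuation ring. We show that $v(x_\eta) = m\,v(x_s)$, where $m$ is the index in $Z_G(x_s)$ of the flat limit of $Z_G(x_\eta)$. The main step is that the normalized closure of the generic orbit has irreducible special fiber. This follows from Grothendieck's connectedness theorem, because all orbits have even dimension. We also show that $v$ never vanishes, by comparing it with a sum of squares of Joseph polynomials. These facts lead to Theorem~\ref{thm:strata}. The volume itself is a sum of equivariant multiplicities, a notion developed by Joseph \cite{Jo}, Rossmann \cite{Ro}, and Brion \cite{Br}.

The other two theorems reduce to the case of a unipotent section in mixed characteristic. Let $P$ extend the instability parabolic of $x_\eta$. Cotner's orbit map argument shows that $Z_P(x)$ is flat, so the question is whether $Z_G(x_s) \subset P_s$. Clarke and Premet \cite{CP} proved this inclusion on points and raised the question of separability. As an inclusion of schemes, it amounts to the injectivity of a linear map. Injectivity passes to the unfolding, because an automorphism of order $p$ has a fixed vector in any nonzero kernel. In the unfolding, duality turns injectivity into surjectivity of the differential of an orbit map, and hence into smoothness.

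\subsection{Notation and conventions}

From now on $G$ is split over $\bZ$, with Borel subgroup $B = TU$, roots $\Phi$, simple roots $\Delta$, Weyl group $W$, and Chevalley basis vectors $e_\alpha$. Base changes are often omitted from the notation, and centralizers are schematic. The letter $V$ stands for $G$ or $\fg$, with the action $g \cdot x$ by conjugation, and for a subgroup $H$ we write $V_H$ for $H$ or $\Lie H$ accordingly. We use the language of the group case. When $V = \fg$, read ``nilpotent'' for ``unipotent'', $t + u$ for $tu$, and $\mathrm d\alpha(t)$ for $\alpha(t) - 1$. We fix a closed embedding $G \subset \GL_n$ under which $T$ is diagonal, and use it to define characteristic polynomials.

A \textit{trait} is the spectrum of a complete discrete valuation ring $A$ with algebraically closed residue field $k$. Its fraction field is $K$, a uniformizer is $\varpi$, and its points are $\eta$ and $s$. Every specialization in a noetherian scheme is the image of a trait. To \textit{extend} $A$ is to normalize it in a finite extension of $K$.

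We use two facts about a connected reductive group $H$ over an algebraically closed field of any characteristic. In bad characteristic their published proofs depend in part on the classification of orbits.
\begin{enumerate}[label=(F\arabic*)]
\item There are finitely many unipotent orbits in $V_H$ (\cite{Lu} for groups, \cite{HS} for Lie algebras).
\item If $u \in V_H$ is unipotent and $\cB^H_u$ is the variety of Borel subgroups $B'$ with $u \in V_{B'}$, then $\dim Z_H(u) = \operatorname{rank} H + 2 \dim \cB^H_u$ (\cite[II.10]{Sp} for groups, \cite{HS} for Lie algebras).
\end{enumerate}

\section{Orbits and centralizers over a field}

In this section we work over an algebraically closed field $k$ of characteristic $p \geq 0$, unless another base is named.

\subsection{The volume of an orbit}

Let $R = \Sym(X^*(T)_{\bQ})$, with fraction field $Q$. Let $Y$ be a separated $T$-scheme of finite type over any field, with finite fixed locus $Y^T$. By the localization theorem \cite[Thm.\ 1]{EG}, pushforward of rational equivariant Chow groups gives an isomorphism $A^T_*(Y^T) \otimes_R Q \cong A^T_*(Y) \otimes_R Q$. Its inverse followed by the degree is a map
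\[
\textstyle\int_Y \colon A^T_*(Y) \otimes_R Q \to Q,
\]
which commutes with proper pushforward and with extension of the field. Put $\vol(Y) = \int_Y [Y]$. For a variety $Y$, this is homogeneous of degree $-\dim Y$.

\begin{lemma}\label{lem:vol}
In the following statements, all fixed loci are finite over the base and all maps are $T$-equivariant.
\begin{enumerate}
\item If $Y' \to Y$ is a proper surjection of varieties which is generically finite of degree $m$, then $\vol(Y') = m \vol(Y)$.
\item Let $M$ be a smooth variety, and for $y \in M^T$ let $\epsilon_y$ be the product of the tangent weights at $y$. Then $\int_M a = \sum_y a|_y/\epsilon_y$. If $Y \to M$ is a flat map of varieties, then $\vol(Y) = \sum_y \vol(Y_y)/\epsilon_y$.
\item If $\cY$ is an integral affine $T$-scheme, flat and of finite type over a trait, then $\vol(\cY_\eta) = \vol(\cY_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
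Part (1) is clear. By \cite[Thm.\ 2]{EG} we have $a = \sum_y (a|_y/\epsilon_y)[y]$ after localization. This gives the first formula in (2), and the second follows by taking $a = [M]$ and pulling back to $Y$.

For (3), apply the specialization maps of \cite[\S 20.3]{Fu} to the mixed spaces which define equivariant Chow groups. We obtain $R$-linear maps which commute with proper pushforward and send $[\cY_\eta]$ to $[\cY_s]$. Both $\cY^T \to \cY$ and $\cY^T \to \Spec A$ are proper, so specialization preserves integrals.
\end{proof}

The characteristic polynomial is constant on an orbit closure in $V$, and $V^T = V_T$ consists of diagonal matrices. Thus an orbit closure has finite fixed locus.

\begin{definition}\label{def:volume}
The \textit{volume} of $x \in V(k)$ is
\[
v(x) = v_G(x) = \vol(\ov{G \cdot x}) \prod_{\alpha \in \Phi} \alpha \in Q^W.
\]
It is unchanged by extension of $k$, so it defines a function on the points of the $\bZ$-scheme $V$.
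\end{definition}

After conjugation, any $x \in V(k)$ has Jordan decomposition $x = tu$ with $t \in V_T(k)$. The orbit of $t$ is closed, $Z_G(t)$ is smooth, $H = Z_G(t)^0$ is reductive, and $u \in V_H(k)$; see \cite[9.1, 9.2, 11.8, 11.12, 13.19]{Bo}. We keep this notation in the next two results.

\begin{prop}\label{prop:nonzero}
The orbit $G \cdot x$ has even dimension, and $v(x) \neq 0$. In particular, $v(x)$ determines $\dim Z_G(x)$.
\end{prop}

\begin{proof}
Put $Y = \ov{G \cdot x}$, $d = \dim Y$, and $b = \dim \cB^H_u$. By (F2), $d = |\Phi| - 2b$, which is even.

The variety $M = G \times^B tV_U$ is smooth of dimension $|\Phi|$, and the action map $\pi \colon M \to V$ is proper. The fiber $\pi^{-1}(x)$ contains a copy of $\cB^H_u$. So $\pi^{-1}(G \cdot x)$ has an irreducible component of dimension at least $d + b$. Let $\Sigma$ be its closure. It is $G$-stable, so $\Sigma = G \times^B \Sigma_1$ for a nonempty closed $B$-stable subvariety $\Sigma_1 \subset tV_U$.

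The self-intersection $[\Sigma]^2$ comes from a class in $A^T_j(\Sigma)$, where $j = 2 \dim \Sigma - |\Phi| \geq d$. The pushforward of this class to $Y$ is therefore $q[Y]$ for some $q \in \bQ$. The fixed points of $M$ are the points $(w, t)$ for $w \in W$, and at each of them the tangent weights are exactly the roots. If $J_w \in R$ is the restriction of $[\Sigma]$ to $(w,t)$, then Lemma~\ref{lem:vol}(2) gives
\[
q\, v(x) = \sum_{w \in W} J_w^2.
\]
Now $J_1$ is the equivariant class of $\Sigma_1$ in $tV_U$, which is $T$-isomorphic to a vector space whose weights are the positive roots. A Gr\"obner degeneration of $\Sigma_1$ writes $J_1$ as a nonempty sum of products of positive roots, so $J_1 \neq 0$. The $J_w$ have rational coefficients, so the sum of their squares is nonzero. Hence $v(x) \neq 0$, and its degree is $|\Phi| - d$.
\end{proof}

\begin{lemma}\label{lem:jordan-volume}
If $W_H$ is the Weyl group of $H$, then $c(x)\, v_G(x) = \sum_{w \in W/W_H} w(v_H(u))$.
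\end{lemma}

\begin{proof}
Put $Y = \ov{G \cdot x}$ and $Y' = G \times^H t\,\ov{H \cdot u}$. All points of $Y$ have the same characteristic polynomial, so their semisimple parts are obtained by evaluating a single polynomial. Thus the semisimple part is an equivariant morphism $Y \to G \cdot t = G/Z_G(t)$. In particular $Z_G(x) \subset Z_G(t)$, and $Z_H(u)$ is an open subgroup of $Z_G(x)$ of index $c(x)$.

The variety $Y'$ is closed in $G/H \times_{G \cdot t} Y$, so $Y' \to Y$ is finite. On dense orbits it is the map $G/Z_H(u) \to G/Z_G(x)$, of degree $c(x)$. The fixed points of $G/H$ are indexed by $w \in W/W_H$, with tangent weights $w(\Phi \setminus \Phi_H)$. Now apply Lemma~\ref{lem:vol}(1) to $Y' \to Y$ and Lemma~\ref{lem:vol}(2) to $Y' \to G/H$.
\end{proof}

\subsection{Torsion primes and unfolding}\label{ss:unfold}

Call a simple factor of $G$ \textit{special} if it has two root lengths whose squares have ratio $p$. A simply connected special factor is the fixed subgroup of a pinned automorphism of order $p$ of a simply connected, simply laced group \cite[\S 11]{St1}, \cite{ALRR}:
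\[
B_n \subset D_{n+1}\ (n \geq 3), \quad C_n \subset A_{2n-1}\ (n \geq 2), \quad F_4 \subset E_6 \quad (p = 2); \qquad G_2 \subset D_4 \quad (p = 3).
\]
Making these replacements in the universal cover $G_{\mathrm{sc}}$ of $\sD(G)$, and leaving the other factors alone, gives a group $\wh G_{\mathrm{sc}} \supset G_{\mathrm{sc}}$. Its roots restrict to roots of $G_{\mathrm{sc}}$, so $Z(G_{\mathrm{sc}})$ is central in it. Write $G = (G_{\mathrm{sc}} \times T_0)/\mu$, where $T_0$ is the maximal central torus. The \textit{unfolding} of $G$ is
\[
\wh G = (\wh G_{\mathrm{sc}} \times T_0)/\mu.
\]
It contains $G$, it has no special factor, and $\pi_1(\sD(\wh G)) = \pi_1(\sD(G))$. We mark objects attached to $\wh G$ with a hat.

The pinned automorphisms combine to an automorphism $\sigma$ of $\wh G$ which is trivial on $G$ and has order $1$ or $p$. It permutes the root vectors of a suitable Chevalley basis, and:
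\begin{enumerate}[label=(U\arabic*)]
\item $X_*(\wh T)_{\bQ}^\sigma = X_*(T)_{\bQ}$ and $\wh U(k)^\sigma = U(k)$. Every $\sigma$-fixed vector in the sum of the root spaces of $\wh\fg$ lies in $\fg$.
\item Every $\sigma$-stable parabolic subgroup of $\wh G$ contains $g \wh T g^{-1}$ for some $g \in U(k)$.
\end{enumerate}
Here (U1) is part of the standard description of the fixed subgroup. For (U2), the Bruhat decomposition writes a parabolic uniquely as $gP'g^{-1}$, where $P' \supset \wh T$ and $g$ lies in the product of the positive root groups not contained in $P'$. If the parabolic is $\sigma$-stable, uniqueness gives $\sigma(g) = g$.

\begin{lemma}\label{lem:nontorsion}
Suppose that $p$ is not a torsion prime for $G$, and let $H = Z_G(t)^0$ for some $t \in V_T(k)$. Then $Z_{\wh H}(u)/Z(\wh H)$ is smooth for every $u \in V_H(k)$.
\end{lemma}

\begin{proof}
We may assume $p > 0$. By \cite[\S\S 1--2]{St2}, $p$ is a torsion prime if and only if $X_*(T)/\bZ\Psi^\vee$ has $p$-torsion for some subsystem $\Psi = \Phi \cap \bZ\Psi$. Hence $p$ is not a torsion prime for $H$. The only simple factors of $H$ for which $p$ can be bad are then $C_n$ for $p = 2$ and $G_2$ for $p = 3$. They unfold to $A_{2n-1}$ and $D_4$. So $p$ is good for $\wh H$ and does not divide $|\pi_1(\sD(\wh H))|$. Under these two conditions, centralizers of elements of the group and of its Lie algebra are smooth modulo the center. This is \cite[Cor.\ 2.5]{Co1}, a consequence of Herpel's theorem \cite{He}.
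\end{proof}

\subsection{Dynkin cocharacters and instability parabolics}

A \textit{Dynkin cocharacter} is an element $\tau \in X_*(T)$ obtained by restricting a homomorphism $\SL_2 \to G_{\mathbf C}$ to the diagonal torus. It defines the following objects over $\bZ$: a parabolic $P = P_G(\tau)$, its Levi factor $L = Z_G(\tau)$, a grading $\fg = \bigoplus \fg_i$, and a $P$-stable affine space $V_{\geq 2} \subset V$. The last is the product of the $V_{U_\alpha}$ with $\langle \alpha, \tau \rangle \geq 2$. Keeping the coordinates of weight $2$ gives a surjection $V_{\geq 2} \to \fg_2$, $x \mapsto \bar x$, which is equivariant for $P \to L$. Everything below is trivial for $\tau = 0$, so in proofs we assume $\tau \neq 0$.

For $X \in \fg_2$ and $i \geq 1$, put
\[
D_i(X) = \det\big((\ad X)^i \colon \fg_{-i} \to \fg_i\big).
\]
These integral polynomials are nonzero by the representation theory of $\mathfrak{sl}_2(\mathbf C)$. Let $F$ be $\prod_i D_i^i$ divided by the greatest common divisor of its coefficients. Then $F$ is nonzero in every characteristic. It is an $L$-semi-invariant, whose weight restricts on $T$ to
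\[
\chi = \sum_{\alpha \in \Phi} \langle \alpha, \tau \rangle\, \alpha.
\]
Choose a $W$-invariant inner product on $X_*(T)_{\bQ}$ which equals $\sum_\alpha \langle \alpha, \cdot \rangle \langle \alpha, \cdot \rangle$ on the span of the coroots. Then $\chi = (\tau, \cdot)$. By scaling on each simple factor, we extend it to an inner product on $X_*(\wh T)_{\bQ}$ invariant under $\wh W$ and $\sigma$.

For any rational cocharacter $\lambda$ of $G$, define $V_{\geq 2}(\lambda)$ as above. It is the set of $x$ for which $\lambda(a) \cdot x$ tends to the identity to order at least $2$ as $a \to 0$, so it equals $V \cap \wh V_{\geq 2}(\lambda)$. Call $\lambda$ \textit{optimal} for a unipotent $x$ if it has least norm subject to $x \in V_{\geq 2}(\lambda)$. We recall Kempf's theorem \cite[\S 3]{Ke}, \cite[\S 2]{CP}. Optimal cocharacters exist, they all define the same parabolic $P(x)$, and each maximal torus of $P(x)$ contains exactly one of them. Moreover $P(g \cdot x) = gP(x)g^{-1}$, so $Z_G(x)(k) \subset P(x)(k)$. The same statements hold for unstable vectors in a representation.

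For $G$ itself, the next lemma is a form of the Kirwan--Ness argument used in \cite{Pr} and \cite{CP}.

\begin{lemma}\label{lem:optimal}
If $x \in V_{\geq 2}(k)$ and $F(\bar x) \neq 0$, then $\tau$ is optimal for $x$ both in $G$ and in $\wh G$. The group $P$ has a dense orbit $\Omega$ in $V_{\geq 2}$, and $F(\bar x) \neq 0$ on $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $x \in V_{\geq 2}(\lambda)$. Replacing $\lambda$ by a $P_G(\lambda)$-conjugate, we may assume that it lies in a maximal torus of $P \cap P_G(\lambda)$. Conjugating $x$ and $\lambda$ by an element of $P$, we may assume that this torus is $T$. Some monomial of $F$ is nonzero at $\bar x$. So $\chi$ is a sum of roots $\alpha_j$ with $\langle \alpha_j, \tau \rangle = 2$ at which $x$ has nonzero coordinates. These satisfy $\langle \alpha_j, \lambda \rangle \geq 2$. Summing gives $(\tau, \lambda) \geq (\tau, \tau)$, and so $\|\lambda\| \geq \|\tau\|$. Thus $\tau$ is optimal in $G$.

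The parabolic $\wh P(x)$ is $\sigma$-stable. By (U2) it contains $g \wh T g^{-1}$ for some $g \in U(k)$. The unique optimal cocharacter in this torus is $\sigma$-fixed, so by (U1) it is a rational cocharacter of $G$. Its norm is therefore at least $\|\tau\|$, and $\tau$ is optimal in $\wh G$.

If $x$ and $g \cdot x$ both lie in the dense open subset $\{F \neq 0\}$ of $V_{\geq 2}$, then $gPg^{-1} = P$, so $g \in P$. By (F1), this subset is a finite union of $P$-orbits. One of them is dense.
\end{proof}

For $x \in V_{\geq 2}(k)$, let $\delta$ be the operator on any $G$-module given by $1 - x$ if $V = G$, and by $-x$ if $V = \fg$. It raises the $\tau$-filtration by $2$, and it acts on the associated graded module as $-\bar x$.

\begin{prop}\label{prop:duality}
For $x \in \Omega(k)$, the following are equivalent.
\begin{enumerate}
\item $Z_G(x) \subset P$ as schemes.
\item The map $\delta \colon \fg/\fg_{\geq 0} \to \fg/\fg_{\geq 2}$ is injective.
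\item $Z_{\wh G}(x)/Z(\wh G)$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta \colon G \times^P V_{\geq 2} \to V$ be the action map. Up to translation, its differential at $(1, x)$ is induced by $(\xi, \zeta) \mapsto \delta\xi + \zeta$ on $\fg \oplus \fg_{\geq 2}$. So (2) says that $\theta$ is unramified at $(1,x)$. If (1) holds, then $\theta$ restricts to an immersion on the open subset $G \times^P \Omega = G/Z_G(x)$. Thus (1) implies (2).

Assume (3). By Lemma~\ref{lem:optimal}, the $k$-points of the reduced group $Z_{\wh G}(x)/Z(\wh G)$ lie in $\wh P/Z(\wh G)$. Hence $Z_{\wh G}(x) \subset \wh P$. Since $\wh P \cap G = P$, we get (1).

Assume (2). The kernel of $\delta \colon \wh\fg/\wh\fg_{\geq 0} \to \wh\fg/\wh\fg_{\geq 2}$ is stable under $\sigma$, which acts unipotently. If the kernel were nonzero, it would contain a nonzero fixed vector. By (U1) that vector would lie in $\fg/\fg_{\geq 0}$. This contradicts (2), because $\fg/\fg_{\geq 2}$ injects into $\wh\fg/\wh\fg_{\geq 2}$. So the injectivity in (2) holds for $\wh G$. The rest of the proof uses only this injectivity, and not that $x$ lies in a dense orbit. We may therefore drop the hats and assume that $G$ has no special factor.

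We first construct an equivariant map $\phi \colon \fg^* \to \fg^{\mathrm{ad}} = \Lie(G/Z(G))$ which is bijective on the nonzero $T$-weight spaces. On each simple factor over $\bQ$, normalize the invariant form $\kappa$ by $\kappa(e_\alpha, e_{-\alpha}) = 1$ for long roots $\alpha$. For short $\alpha$, the number $\kappa(e_\alpha, e_{-\alpha})$ is the ratio $\ell$ of the squared root lengths. Also $\kappa(h, [e_\alpha, e_{-\alpha}]) = \mathrm d\alpha(h)\, \kappa(e_\alpha, e_{-\alpha})$. Use the fundamental coweights and the $e_\alpha$ as a basis of $\fg^{\mathrm{ad}}$, and the simple coroots and the $e_{-\alpha}$ as a basis of $\Lie G_{\mathrm{sc}}$. Then $\kappa$ pairs these two lattices by a diagonal matrix with entries $1$ and $\ell$. As no factor is special, the pairing is perfect over $k$. We take $\phi$ to be the transpose of $\Lie G_{\mathrm{sc}} \to \fg$.

Transposing (2) shows that $\delta \colon (\fg^*)_{\geq -1} \to (\fg^*)_{\geq 1}$ is surjective. (When $V = G$ the transpose is $1 - x^{-1} = -x^{-1}\delta$, which has the same image.) The induced map $(\fg^*)_{-1} \to (\fg^*)_1$ is a surjection between spaces of equal dimension, so it is injective. It follows that $\delta \colon (\fg^*)_{\geq 0} \to (\fg^*)_{\geq 2}$ is surjective. Applying $\phi$, we see that $\delta \colon \fg^{\mathrm{ad}}_{\geq 0} \to \fg^{\mathrm{ad}}_{\geq 2}$ is surjective.

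The quotient map $G \to G/Z(G)$ identifies $V_{\geq 2}$ with its analogue for the adjoint group. So the last surjection is the differential of the orbit map $P/Z(G) \to V_{\geq 2}$, and $Z_P(x)/Z(G)$ is smooth. Finally, $\theta$ is unramified at $(1,x)$, so this point is an open subscheme of $\theta^{-1}(x)$. Its stabilizer $Z_P(x)$ is therefore open in $Z_G(x)$. This proves (3).
\end{proof}

\begin{cor}\label{cor:formula}
Suppose that $p$ is not a torsion prime for $G$. Let $x = tu$, with $t \in V_T(k)$ and $H = Z_G(t)^0$. Suppose that $u$ lies in the orbit $\Omega \subset V_H$ attached to a Dynkin cocharacter $\tau$ of $H$, and let $W_{H,\tau}$ be the stabilizer of $\tau$ in $W_H$. Then
\[
v(x) = \frac{1}{c(x)} \sum_{w \in W/W_{H,\tau}} \ \prod_{\substack{\alpha \in \Phi_H \\ \langle \alpha, \tau \rangle \in \{0,1\}}} w\alpha.
\]
\end{cor}

\begin{proof}
Form $P$ and $V_{\geq 2}$ inside $H$. By Lemma~\ref{lem:nontorsion} and Proposition~\ref{prop:duality}, the proper map $H \times^P V_{\geq 2} \to \ov{H \cdot u}$ is birational. The source is smooth, with fixed points indexed by $w \in W_H/W_{H,\tau}$. The tangent weights there are the $w\alpha$ with $\alpha \in \Phi_H$ and $\langle \alpha, \tau \rangle \notin \{0,1\}$. Apply Lemmas~\ref{lem:vol} and \ref{lem:jordan-volume}.
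\end{proof}

In good characteristic every unipotent orbit meets some $\Omega$; see \cite{Pr} and \cite[\S 1]{CP}. So the formula covers all elements when $p$ is good and prime to $|\pi_1(\sD(G))|$.

\subsection{Inseparability at torsion primes}

\begin{prop}\label{prop:failure}
If $p$ is a torsion prime for $G$, then the conditions of Proposition~\ref{prop:duality} fail for some Dynkin cocharacter $\tau$.
\end{prop}

\begin{proof}
Suppose first that $p$ divides $|\pi_1(\sD(G))|$, and let $\tau$ be the sum of the positive coroots. The grading is even, and $\dim \fg_{-2} = |\Delta|$. The space $[\bar x, \fg_{-2}]$ lies in the span of the differentials of the simple coroots. These are linearly dependent, because $X_*(T)/\bZ\Phi^\vee$ has $p$-torsion. So condition (2) fails.

Otherwise, the Dynkin diagram has a subdiagram $J \sqcup \{\beta\}$ from the following table. The node $\beta$ is given in Bourbaki's numbering of the subdiagram.
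\[
\begin{array}{c|cccccc}
p & 2 & 2 & 2 & 3 & 3 & 5 \\ \hline
J \sqcup \{\beta\} & G_2 & B_3 & D_4 & F_4 & E_6 & E_8 \\
\beta & \alpha_2 & \alpha_2 & \alpha_2 & \alpha_2 & \alpha_4 & \alpha_5 \\
J & A_1 & 2A_1 & 3A_1 & A_2 + A_1 & 2A_2 + A_1 & A_4 + A_3 \\
-\langle \beta, \tau \rangle & 3 & 1+2 & 1+1+1 & 4+1 & 2+2+1 & 6+3
\end{array}
\]
Here $\tau = \sum_{\alpha \in J} n_\alpha \alpha^\vee$ is the sum of the positive coroots of the subsystem with basis $J$. It is the Dynkin cocharacter of the $\mathfrak{sl}_2$-triple with $e = \sum_{\alpha \in J} e_\alpha$ and $f = \sum_{\alpha \in J} n_\alpha e_{-\alpha}$. In every case $\langle \beta, \tau \rangle = 1 - 2p$, and each component of $J$ has type $A_m$ with $m < p$.

We claim that $D_1(e) = 0$ in $k$. The vector $y = (\ad e)^{p-1} e_\beta$ lies in $\fg_{-1}$. It is nonzero, because $[f, e_\beta] = 0$ and hence
\[
(\ad f)^{p-1} y = \prod_{i=1}^{p-1} i(2p - i) \cdot e_\beta.
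\]
On the other hand, $e$ comes from a nilpotent element of the Lie algebra of a product of groups $\SL_{m+1}$ with $m < p$. So $e^{[p]} = 0$, and $[e, y] = (\ad e)^p e_\beta = 0$. This proves the claim.

Next we claim that $F(e) \neq 0$ in $k$. Let $L'$ be the reduced identity component of the kernel of the weight of $F$ on $L$. It is reductive, and $L = L' \cdot \tau(\bG_m)$. Note that $\chi = (\tau, \cdot)$ is a combination of the roots in $J$ with positive coefficients. Hence the largest subtorus $T_J \subset T$ killed by $J$ lies in $L'$. It fixes $e$, and $Z_L(T_J) = T$.

If $e \in \fg_2$ were unstable for $L'$, then $T_J$ would lie in its Kempf parabolic. So some cocharacter $\lambda$ of $L'$ commuting with $T_J$ would drive $e$ to $0$. Then $\lambda$ would lie in $T$, with $\langle \alpha, \lambda \rangle > 0$ for all $\alpha \in J$, contradicting $\langle \chi, \lambda \rangle = 0$. Thus there is a homogeneous $L'$-invariant polynomial $F'$ on $\fg_2$ of positive degree with $F'(e) \neq 0$. The rational function $(F')^{\deg F}/F^{\deg F'}$ is $L$-invariant. It is constant, since the image of $\Omega$ is a dense $L$-orbit in $\fg_2$. Hence $F(e) \neq 0$.

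If $D_1$ were nonzero modulo $p$, it would divide $F$ modulo $p$ by Gauss's lemma, contradicting the two claims. So $\ad \bar x \colon \fg_{-1} \to \fg_1$ has a nonzero kernel for every $x \in V_{\geq 2}(k)$, and condition (2) fails.
\end{proof}

\section{Sections over a discrete valuation ring}

Throughout this section the base is a trait $\Spec A$.

\subsection{Degeneration of orbit closures}

Let $x \in V(A)$ be pure, put $Z = Z_G(x)$, and let $\cY \subset V_A$ be the reduced closure of the orbit of $x_\eta$. Let $\Gamma$ be an open subgroup of $Z_K$. Its schematic closure $\ov\Gamma \subset G$ is a flat closed subgroup of $Z$. By \cite[Thm.\ 4.C]{An} the quotient $G/\ov\Gamma$ is a scheme; it is smooth and separated over $A$.

Let $\cY_\Gamma$ be the normalization of $\cY$ in the function field of $G_K/\Gamma$. It is finite over $\cY$, since $A$ is excellent. The action of $G$ lifts to it, since $G \times \cY_\Gamma$ is normal. Likewise the orbit map lifts to a map $G/\ov\Gamma \to \cY_\Gamma$.

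\begin{prop}\label{prop:irreducible}
The map $G/\ov\Gamma \to \cY_\Gamma$ is an open immersion whose image is dense in both fibers.
\end{prop}

\begin{proof}
By purity, $\dim \ov\Gamma_s = \dim Z_s$. So the map is quasi-finite as well as birational, and it is an open immersion by Zariski's main theorem. It remains to show that the special fiber $Y$ of $\cY_\Gamma$ is irreducible. It has pure dimension $d = \dim \cY_\eta$.

First, $Y$ is connected. An invariant function on $\cY_\Gamma$ is constant on the generic fiber, and $\varpi$ is not a unit on $\cY_\Gamma$. So the ring of invariants is $A$. By geometric reductivity over $A$ \cite{Se}, \cite{FK}, every invariant function on $Y$ has a power which lifts to an invariant function on $\cY_\Gamma$. Idempotents on $Y$ are invariant, so they are constant.

Next, $Y$ is finite over $\cY_s$, on which the characteristic polynomial is constant. By (F1) and the Jordan decomposition, $Y$ consists of finitely many orbits. They have even dimension by Proposition~\ref{prop:nonzero}. So each irreducible component of $Y$ has a dense orbit, and two distinct components meet in dimension at most $d - 2$.

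Suppose that $Y$ is reducible. Write $Y = Y_1 \cup Y_2$, where $Y_1$ is one component and $Y_2$ is the union of the others. Choose a closed point of $Y_1 \cap Y_2$, and let $C$ be the completed local ring of $\cY_\Gamma$ there. By normality and excellence, $C$ is a domain of dimension $d + 1$. Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} says that, for such a ring, $\Spec C/\varpi C$ cannot be disconnected by removing a closed subset of dimension less than $d - 1$. But removing the preimage of $Y_1 \cap Y_2$ disconnects it, a contradiction.
\end{proof}

\begin{cor}\label{cor:index}
Let $x \in V(A)$.
\begin{enumerate}
\item If $x$ is pure, then $v(x_\eta) = m\, v(x_s)$ for an integer $m \geq 1$.
\item $Z_G(x)$ is flat if and only if $v(x_\eta) = v(x_s)$.
\item If $x$ is pure, then the closure of each component of $Z_G(x)_\eta$ meets the special fiber.
\end{enumerate}
\end{cor}

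\begin{proof}
Each condition in (2) implies purity, the second by Proposition~\ref{prop:nonzero}. So we may assume throughout that $x$ is pure.

Take $\Gamma = Z_K$, so that $\cY_\Gamma \to \cY$ is birational. The fixed locus of $\cY_\Gamma$ is finite over $A$, because $\cY^T$ consists of diagonal matrices with a fixed characteristic polynomial. By Proposition~\ref{prop:irreducible}, the special fiber of $\cY_\Gamma$ is irreducible and generically reduced, with dense open subset $G_s/\ov\Gamma_s$. It maps finitely onto $\ov{G \cdot x_s}$, and the degree $m$ of this map is the length of $Z_s/\ov\Gamma_s$. Lemma~\ref{lem:vol}(1) and (3) now give (1).

Since $v(x_s) \neq 0$, the two volumes agree if and only if $\ov\Gamma_s = Z_s$. The ideal $I$ of $\ov\Gamma$ in $Z$ is killed by a power of $\varpi$. As $\ov\Gamma$ is flat, $I/\varpi I$ is the ideal of $\ov\Gamma_s$ in $Z_s$. Thus $\ov\Gamma_s = Z_s$ if and only if $I = 0$, which is to say that $Z$ is flat. This proves (2).

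For (3), extend $A$ so that the given component contains a point $\gamma \in Z(K)$, and take $\Gamma = Z_K^0$. Right translation by $\gamma$ on $G_K/\Gamma$ extends to a $G$-equivariant automorphism of $\cY_\Gamma$. It preserves the dense orbit in each fiber, so it preserves $G/\ov\Gamma$. It carries the identity section to an $A$-point of $G/\ov\Gamma$ with generic fiber $\gamma\Gamma$. The preimage of this point in $G$ is closed and faithfully flat over $A$, with generic fiber $\gamma\Gamma$.
\end{proof}

\subsection{Unipotent sections}

\begin{prop}\label{prop:unipotent}
Let $x \in V(A)$ be pure and fiberwise unipotent. If $A$ has equal characteristic, then $Z_G(x)$ is flat. If $A$ has mixed characteristic, then $Z_G(x)$ is flat if and only if $Z_{\wh G_s}(x_s)/Z(\wh G_s)$ is smooth.
\end{prop}

\begin{proof}
Suppose that $A \cong k[\![\varpi]\!]$. By (F1), the map $\Spec A \to V_k$ sends $\eta$ into an orbit defined over $k$. It sends $s$ into the closure of that orbit, and hence, by purity, into the orbit itself. So $v(x_\eta) = v(x_s)$, and Corollary~\ref{cor:index} applies.

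Suppose that $A$ has mixed characteristic. By the Jacobson--Morozov theorem, after extending $A$ the point $x_\eta$ is $G(K)$-conjugate to a point of the dense $P$-orbit in $V_{\geq 2}$, for some Dynkin cocharacter $\tau$. Since $G(K) = G(A)P(K)$, we may assume that $x_\eta$ lies in that orbit. Then $x \in V_{\geq 2}(A)$. By Lemma~\ref{lem:optimal} and smoothness of groups in characteristic $0$, we have $Z_G(x_\eta) = Z_P(x_\eta)$.

We now argue as in \cite[\S 5.1]{Co1}. Purity gives
\[
\dim Z_P(x_s) \leq \dim Z_G(x_s) = \dim Z_P(x_\eta),
\]
so $x_s$ also lies in the dense $P$-orbit. The orbit map $P \to V_{\geq 2}$ is thus a fiberwise flat map of smooth $A$-schemes. It is therefore flat, and so is $Z_P(x)$. Hence $Z_P(x)$ is the schematic closure of $Z_G(x_\eta)$. As in the proof of Corollary~\ref{cor:index}(2), $Z_G(x)$ is flat if and only if $Z_G(x_s) = Z_P(x_s)$. We conclude by Proposition~\ref{prop:duality}.
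\end{proof}

\subsection{Jordan decomposition}

The next lemma is a form of the relative Jordan decomposition of \cite[Thm.\ 1.2]{Co1}. We include a proof because we need it without restrictions on the characteristic.

\begin{lemma}\label{lem:jordan}
Let $x \in V(A)$ have pure semisimple part. After extending $A$ and conjugating by $G(A)$, we can write $x = tu$ with $t \in V_T(A)$ and $u \in V_{U \cap H}(A)$. Here $H \supset T$ is a closed split reductive subgroup which fixes $t$ and has fibers $Z_G(t_\eta)^0$ and $Z_G(t_s)^0$.
\end{lemma}

\begin{proof}
After extending $A$, the point $x_\eta$ is conjugate into $V_B(K)$. Since $G(K) = G(A)B(K)$, we may assume that $x = tu$ with $t \in V_T(A)$ and $u \in V_U(A)$.

Let $\alpha$ be a positive root. Acting by the element of $U_\alpha$ with parameter $a$ changes the $\alpha$-coordinate of $u$ by a unit times $a(\alpha(t) - 1)$. It changes no other coordinate of height at most that of $\alpha$. By induction on height, we can therefore make the $\alpha$-coordinate of $u$ vanish for all $\alpha$ such that $\alpha(t) - 1$ is a unit.

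Carried out over $K$ and over $k$, this procedure shows that the semisimple part of each fiber of $x$ is conjugate to the corresponding fiber of $t$. By hypothesis, the same set $\Psi$ of roots then vanishes on $t_\eta$ and on $t_s$. So $\alpha(t) - 1$ is zero for $\alpha \in \Psi$ and is a unit for $\alpha \notin \Psi$. As $\Psi = \Phi \cap \bZ\Psi$, there is a closed split reductive subgroup $H \supset T$ with roots $\Psi$ \cite[XXII, 5.4.7, 5.10.1]{SGA3}. Carrying out the procedure over $A$ puts $u$ in $V_{U \cap H}(A)$.
\end{proof}

\section{Centralizers over an arbitrary base}

\subsection{The flattening stratification}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
\textit{Consequences of flatness.} Suppose that $S$ is affine and $Z_G(x)$ is flat. We show that $v(x_s)$ is locally constant and that (3) holds. By \cite[IV, 11.2.6]{EGA}, the section and the flatness descend to a finitely generated subring, so we may assume that $S$ is noetherian. By Corollary~\ref{cor:index}(2), $v(x_s)$ is constant along specializations, hence locally constant.

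For (3) we use the criterion of Raynaud and Gruson \cite[I, 3.3.5]{RG}. A flat, finitely presented algebra is a projective module if, after base change to each henselization of $S$, the closure of each associated point of each fiber meets the closed fiber. A group scheme over a field has no embedded points. So the condition follows from Corollary~\ref{cor:index}(3), applied to traits joining a given point of the henselization to its closed point.

\textit{The level sets.} By generic flatness and noetherian induction, $V$ is a finite union of locally closed subschemes over which the universal centralizer is flat. Hence $v$ takes finitely many values, and each level set $E$ is constructible.

Suppose that $y \in \ov E$ specializes to $z \in E$. Since $E$ is constructible, $y$ is a specialization of some $y' \in E$. The centralizers at $y'$ and $z$ have equal dimension, so by semicontinuity the centralizer at $y$ has that dimension too. Corollary~\ref{cor:index}(1) gives $v(y') = m_1 v(y) = m_1 m_2 v(z)$ for positive integers $m_1, m_2$. As $v(y') = v(z) \neq 0$, we get $m_1 = 1$ and $y \in E$. Thus $E$ is constructible and stable under generization in $\ov E$, so it is locally closed.

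Give $E$ its reduced structure. The universal centralizer is flat over $E$, by Corollary~\ref{cor:index}(2) and the valuative criterion of flatness \cite[IV, 11.8.1]{EGA}. A map from a reduced scheme with image in $E$ factors through $E$. This proves (2).

\textit{The scheme structure.} It remains to represent the subfunctor of $V$ consisting of the sections which have flat centralizer and image in the set $E$. Let $\Spec C$ be an affine open subset of $V \setminus (\ov E \setminus E)$, and let $J \subset C$ be the radical ideal of $E$. We will represent the restriction of the subfunctor by a closed subscheme of $\Spec C$ with support $V(J)$. These subschemes glue to the required $E_\nu$, and (1) follows.

Let $M$ be the coordinate ring of the universal centralizer over $C$, and put $C_n = C/J^n$. By (3), $M/JM$ is projective over $C_1$. Lift it to a projective $C_n$-module $\Pi_n$, and lift the identity of $M/JM$ to a map $\Pi_n \to M/J^nM$. This map is surjective, since $J$ is nilpotent in $C_n$. Call its kernel $N_n$.

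Let $C'$ be a $C_n$-algebra. The map $\Pi_n \otimes C' \to M \otimes C'$ is an isomorphism modulo the nilpotent ideal $JC'$. So it is an isomorphism if and only if $M \otimes C'$ is flat. This happens if and only if $I_n C' = 0$, where $I_n \subset C_n$ is generated by the coordinates of the elements of $N_n$ in a free module having $\Pi_n$ as a direct summand. This universal property shows that $I_1 = 0$ and $I_{n+1}C_n = I_n$. Therefore
\[
C_\infty = \varprojlim_n C_n/I_n
\]
is noetherian and $J$-adically complete, and $C_\infty/J^nC_\infty = C_n/I_n$. By the local criterion of flatness \cite[Thm.\ 22.3]{Ma}, the centralizer over $C_\infty$ is flat at every point lying over $V(JC_\infty)$.

Every point $y$ of $\Spec C_\infty$ specializes into $V(JC_\infty)$. Over a trait realizing this specialization, the centralizer is flat along the special fiber, hence flat. By Corollary~\ref{cor:index}(2), $y$ maps into $E$. Thus $JC_\infty$ is nilpotent, and $C_\infty = C_n/I_n$ for all large $n$. So $\Spec C_\infty$ is a closed subscheme of $\Spec C$, with support $V(J)$, over which the centralizer is flat.

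Conversely, let $C'$ be a $C$-algebra such that $M \otimes C'$ is flat and $\Spec C'$ maps into $E$. Then $J^nC' = 0$ for large $n$, and so $C \to C'$ factors through $C_n/I_n = C_\infty$.
\end{proof}

\subsection{Sections with pure semisimple part}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The statement is \'etale local, so we may assume that $G$ is split and $S$ is affine. The level sets of $s \mapsto v(x_s)$ are constructible and finite in number. So this function is locally constant if and only if it is constant along specializations. A specialization in $S$ maps to one in the noetherian scheme $V$, and all the conditions involved depend only on the image points. By Theorem~\ref{thm:strata}(2), we may therefore assume that $S$ is a trait.

Write $x = tu$ as in Lemma~\ref{lem:jordan}. Then $u$ is a pure fiberwise unipotent section of $V_H$. By Corollary~\ref{cor:index}, we have $v_H(u_\eta) = m\, v_H(u_s)$, with $m = 1$ if and only if $Z_H(u)$ is flat. By Proposition~\ref{prop:unipotent}, this is equivalent to (b). Lemma~\ref{lem:jordan-volume} gives
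\begin{equation}\label{eq:compare}
c(x_\eta)\, v(x_\eta) = m\, c(x_s)\, v(x_s).
\end{equation}
If (a) and (b) hold, then $v(x_\eta) = v(x_s)$, so $Z_G(x)$ is flat.

Conversely, suppose that $Z_G(x)$ is flat. The cosets $wH$, for $w \in W/W_H$, are disjoint closed subschemes of $G$. Their union contains $Z_G(t_\eta)$, hence $Z_G(x_\eta)$, and hence its schematic closure $Z_G(x)$. So $Z_H(u) = Z_G(x) \cap H$ is open in $Z_G(x)$, and it is flat. Thus $m = 1$, which is (b). Now (a) follows from \eqref{eq:compare}, because $v(x_\eta) = v(x_s) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
For (1) we apply Theorem~\ref{thm:criterion}. Strong purity gives $c(x_s) = 1$ for all $s$, so (a) holds. Condition (b) is vacuous over a field, and away from torsion primes it is Lemma~\ref{lem:nontorsion}.

For (2), take $\tau$ as in Proposition~\ref{prop:failure}. Lift a point of the dense $P$-orbit in $V_{\geq 2}(\ov{\mathbf F}_p)$ to a section $x \in V_{\geq 2}(A)$. It is fiberwise unipotent. By semicontinuity of the fiber dimension of $Z_P(x)$, the point $x_\eta$ also has a dense $P$-orbit. By Lemma~\ref{lem:optimal}, both fibers of $Z_G(x)$ then have dimension $\dim P - \dim V_{\geq 2}$, where dimensions are taken on fibers. So $x$ is pure. Its centralizer is not flat, by Propositions~\ref{prop:failure} and \ref{prop:unipotent}.
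\end{proof}

\begin{example}\label{ex:sp4}
Let $V = G = \Sp_4$, with roots $\pm a \pm b$, $\pm 2a$, $\pm 2b$. There are no torsion primes, so Corollary~\ref{cor:formula} gives the following volumes in every characteristic.
\[
\begin{array}{l|c}
x & v(x) \\ \hline
\text{semisimple, } \Phi_H = \{\pm(a - b)\} & -4(a^2 + b^2) \\
\text{semisimple, } \Phi_H = \{\pm 2b\} & -8(a^2 + b^2) \\
\text{subregular unipotent} & -4(a^2 + b^2)
\end{array}
\]
A section over a trait which degenerates from the first row to the third has flat centralizer, although its semisimple part is not pure. A section which degenerates from the second row to the third never has flat centralizer: the flat limit has index $2$ in the special fiber. This accounts for the example in \cite[Rmk.\ 5.5]{Co1}.
\end{example}

\begin{remark}\label{rem:nonsmooth}
In Theorem~\ref{thm:torsion}(1), the quotient $Z_G(x)/Z(G)$ need not be smooth. In characteristic $2$, let $x \in \Sp_4$ be $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ in $2 \times 2$ blocks. Its centralizer is the semidirect product of $\bG_a^3$ with $\{g \in \GL_2 : g g^{\top} = 1\}$. The latter group has dimension $1$ and a Lie algebra of dimension $3$. So the quotient by the center $\mu_2$ is not smooth.
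\end{remark}

\end{document}
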